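\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{SURJECTIONS PRESERVING DISTANCE ONE AND\\ THE MAZUR-ULAM THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a surjection from a separable real Banach space of dimension at least three onto a uniformly convex Banach space is an affine isometry as soon as it preserves distance one. The distance need only be preserved in one direction, and no injectivity, continuity or measurability is assumed. It is even enough that the range be nonmeager. This solves the Aleksandrov problem for surjections of separable uniformly convex spaces, which include all finite-dimensional strictly convex spaces. We also show that separability cannot be omitted: some uniformly convex and uniformly smooth space admits a nowhere continuous bijection preserving distance one.
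\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Mazur and Ulam, a surjection between real normed spaces which preserves all distances is affine. Much of the later isometric theory asks how little of the metric is needed for this conclusion. One possibility is to shrink the domain. Mankiewicz \cite{Ma} treated connected open sets, and Tingley \cite{Ti} asked about unit spheres. Tan, Huang and Liu \cite{THL} answered Tingley's question when one space is lush or generalized-lush and the other is arbitrary. A solution for all Banach spaces appears in the recent preprint \cite{OAI}.

The other possibility is to keep the domain and to retain a single distance.

\begin{definition}
A map $T:E\to F$ between normed spaces \emph{preserves distance one} if $\|T(x)-T(y)\|=1$ whenever $\|x-y\|=1$.
\end{definition}

\noindent In 1970 Aleksandrov \cite{Al} asked when such a map has to be an isometry. With the surjectivity hypothesis of the Mazur-Ulam theorem, his question reads as follows.

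\begin{problem}\label{pr}
Let $T$ be a map of $E$ onto $F$ which preserves distance one. Must $T$ be an affine isometry?
\end{problem}

\noindent Some convexity is needed, since the answer is negative on every $C(K)$ (see Example \ref{ex:CK}). Beckman and Quarles \cite{BQ} gave a positive answer for self-maps of Euclidean $n$-space, $2\le n<\infty$, and Geh\'er \cite{Ge} did so for self-maps of a class of normed planes containing all the strictly convex ones. These two theorems do not need surjectivity. In general it cannot be dropped, even for $\ell_2$ \cite{BQ}.

The classical results for other spaces assume more about $T$. Benz \cite{Be} and Benz and Berens \cite{BB} take $F$ strictly convex and require control of a second, integer, distance. Mielnik and Rassias \cite{MR} deal with homeomorphisms of Hilbert space. Rassias and \v{S}emrl \cite{RS} proved that a surjection between strictly convex spaces of dimension at least two is an affine isometry if it preserves distance one \emph{in both directions}. Huang and Tan \cite{HT} showed that surjectivity alone suffices for the analogous problem in $n$-normed spaces, $n\ge2$. This leads one to ask: ``\emph{Does surjectivity alone suffice in normed spaces with good convexity?}''

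In this paper we show that Problem \ref{pr} has a positive answer whenever $E$ is a separable Banach space of dimension at least three and $F$ is a uniformly convex Banach space (Theorem \ref{main}). As in the Mazur-Ulam property studied in \cite{THL}, the geometric hypothesis concerns only one of the two spaces. Surjectivity may be weakened to the condition that the range is nonmeager. The theorem is deduced from a local statement valid without separability: it suffices that the image of one ball of radius $1/100$ be somewhere dense (Theorem \ref{local}). We then construct a nonseparable uniformly convex and uniformly smooth space on which Problem \ref{pr} has a negative answer even for bijections (Theorem \ref{counter}). Thus, for uniformly convex spaces, the second direction in the theorem of Rassias and \v{S}emrl is superfluous in the separable case and necessary in general.

The main difficulty is to obtain any continuity at all. We start from the fact that three collinear points of $F$ never lie on a unit sphere. By comparing intersections of unit spheres in $E$, we deduce that $T$ is a homeomorphism on some open set. A separation argument then shows that $T$ preserves antipodal pairs around the points of this set, and this property spreads through $E$. The last step uses a scaling argument that goes back to \cite{Be}.

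All spaces are real. We write $B_E$ and $S_E$ for the closed unit ball and the unit sphere of $E$, and $B(x,r)$ for an open ball. In either space, $S(x)$ is the sphere of radius one about $x$, and
\[
C(a,b)=S(a)\cap S(b).
\]
The set $C(a,b)$ is invariant under $z\mapsto a+b-z$. A point $y$ is \emph{inside} or \emph{outside} $S(x)$ according as $\|y-x\|<1$ or $\|y-x\|>1$. A \emph{common neighbor} of several points is a point at distance one from each of them. For $h\ne0$ we put $\nu(h)=h/\|h\|$, and we recall that
\begin{equation}\label{eq:nu}
\|\nu(h)-\nu(k)\|\le 2\|h-k\|/\|h\|.
\end{equation}
In dimension at least two, a vector of norm at most $2$ is a sum of two unit vectors, by the intermediate value theorem. By induction, a vector of norm at most $n$ is a sum of $n$ unit vectors for every $n\ge2$. Hence a map preserving distance one satisfies
\begin{equation}\label{eq:coarse}
\|T(x)-T(y)\|\le\|x-y\|+2 .
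\end{equation}

\section{Intersections of unit spheres}

This section collects the geometry that we need. The first four lemmas hold for every norm and will be applied in the domain. The last two use convexity and will be applied in the target. The planar fact underlying the first lemma is classical (see \cite{MSW}).

\begin{lemma}\label{conn}
If $\dim E\ge3$ and $0<\|h\|<2$, then $C(0,h)$ is nonempty and connected.
\end{lemma}

\begin{proof}
Any two points lie with $h$ in a three-dimensional subspace, so we may assume that $E=\mathbb Rh\oplus P$ with $\dim P=2$. Fix $e\in S_P$ and let $H_e=\{sh+te:s\in\mathbb R,\ t>0\}$. The set
\[
I_t=\{s:sh+te\in B_E\}
\]
is a nonempty compact interval for $0\le t\le\tau$ and is empty for $t>\tau$, where $\tau>0$. Its length $\lambda(t)$ is concave and continuous on $[0,\tau]$, and $\lambda(0)=2/\|h\|>1$. For $t<\tau$ only the endpoints of $I_t$ give points of $S_E$, while all of $I_\tau$ does.

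If $\lambda(\tau)<1$, then $\lambda(t)=1$ for exactly one $t$, and $C(0,h)\cap H_e$ is a point. If $\lambda(\tau)\ge1$, then $\lambda>1$ on $[0,\tau)$, and $C(0,h)\cap H_e$ is a point or a segment at height $\tau$.

The compact set $C(0,h)$ misses $\mathbb Rh$. Therefore $sh+te\mapsto e$ maps it continuously onto the circle $S_P$ with connected fibers, and so it is connected.
\end{proof}

\begin{lemma}\label{cap}
If $0<\|h\|\le1$ and $u\in C(0,h)$, then $\|u-\nu(h)\|\ge1$.
\end{lemma}

\begin{proof}
We have $1=\|u-h\|\le(1-\|h\|)\|u\|+\|h\|\,\|u-\nu(h)\|$.
\end{proof}

\begin{lemma}\label{band}
Let $0<\|h\|<1/2$ and $u\in S_E$. If $\|u+h\|\ge1$ and $\|u-h\|\ge1$, then some point of $C(0,h)$ is within distance $4\|h\|$ of $u$.
\end{lemma}

\begin{proof}
For $0\le s\le2$ put $u_s=\nu(u+sh)$. By \eqref{eq:nu}, $\|u_s-u\|\le4\|h\|$. The convex function $s\mapsto\|u+sh\|$ is at least as large at $1$ as at $0$, so its maximum on $[0,2]$ is $m=\|u+2h\|$. Since $0<m<2$,
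\[
\|u_2-h\|=\frac{\|u+(2-m)h\|}{m}\le1\le\|u_0-h\|.
\]
Thus $\|u_s-h\|=1$ for some $s\in[0,2]$.
\end{proof}

The next lemma says that, for nearby centers, two of these intersections either meet or are uniformly close.

\begin{lemma}\label{close}
Let $\dim E\ge3$ and $0<r<1/2$. Suppose that $a,b,c$ are distinct points with no common neighbor, and that $\|a-c\|,\|b-c\|\le r$. Then every point of $C(c,a)$ is within distance $4r$ of some point of $C(c,b)$.
\end{lemma}

\begin{proof}
Translate so that $c=0$. Suppose that $u\in C(0,a)$ is at distance greater than $4r$ from every point of $C(0,b)$, and put $\psi(w)=\|w-b\|-1$. By Lemma \ref{band}, one of $\psi(u)$ and $\psi(-u)$ is negative. Their sum is nonnegative, so they have opposite signs.

The path $\nu(-u+sa)$, $0\le s\le1$, joins $-u$ to $a-u$ in $S_E$ and stays within $2r$ of $-u$. If $\psi$ vanished at a point $w$ of this path, then $b-w$ would be a point of $C(0,b)$ within $3r$ of $u$. Hence $\psi(a-u)$ has the sign of $\psi(-u)$.

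Both $u$ and $a-u$ belong to the connected set $C(0,a)$, so $\psi$ has a zero on this set. That zero is a common neighbor of $0,a,b$, a contradiction.
\end{proof}

We turn to the target space.

\begin{lemma}\label{strict}
Let $F$ be strictly convex with $\dim F\ge2$. Let $q\ne q'$ and $y\in C(q,q')$.
\begin{enumerate}
\item For $0<s<1$, the point $y_s=y+s(q-q')$ is inside $S(q)$ and outside $S(q')$.
\item If $\|q-q'\|=2$, then $y=(q+q')/2$. If $\|q-q'\|<2$, then all four combinations of being inside or outside $S(q)$ and $S(q')$ occur in every neighborhood of $y$.
\item $S(q')$ contains no nonempty relatively open subset of $S(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit vectors $u=y-q$ and $u'=y-q'$ are distinct, and
\[
y_s-q=(1-s)u+su',\qquad y_s-q'=(1+s)u'-su.
\]
Strict convexity gives (1). It also gives $u'=-u$ when $\|q-q'\|=2$. In that case $C(q,q')$ consists of the midpoint alone, and (2) and (3) hold.

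Let $\|q-q'\|<2$. Then $m=(q+q')/2$ is inside both spheres. For $0<s<1$ the point $y+s(m-y)$ is inside both and $y-s(m-y)$ is outside both. Together with (1) and its symmetric version, this proves (2).

Finally, suppose that a neighborhood of $y$ in $S(q)$ lies in $S(q')$. The ray from $m$ through $y_s$ meets $S(q)$ at a point $y_s^*$ beyond $y_s$, and $y_s^*\to y$ as $s\to0$. For small $s$ we get $y_s\in[m,y_s^*]\subset q'+B_F$, contrary to (1).
\end{proof}

Uniform convexity, as opposed to strict convexity, enters the proof only through the following lemma.

\begin{lemma}\label{thin}
Let $F$ be uniformly convex and $0<\delta\le1$. There is $\eta=\eta(\delta)\in(0,\delta/4)$ with the following property. If
\[
\|q-p\|\ge\delta,\qquad m=p+\tfrac{\delta}{2}\,\nu(q-p),\qquad p'\in B(p,\eta),\qquad m'\in B(m,\eta),
\]
then $p',m',q$ have no common neighbor.
\end{lemma}

\begin{proof}
Choose $\alpha\in(0,1)$ such that $\|x+y\|\le2(1-\alpha)$ whenever $x,y\in B_F$ and $\|x-y\|\ge\delta/2$. Suppose that $z$ is a common neighbor. Then $\|q-p\|\le3$, so $m=(1-\lambda)p+\lambda q$ with $\delta/6\le\lambda\le1/2$. The vectors $x=(p-z)/(1+\eta)$ and $y=(q-z)/(1+\eta)$ lie in $B_F$, and $\|x-y\|\ge\delta/2$. Hence
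\[
1-\eta\le\|m-z\|=(1+\eta)\|(1-2\lambda)x+\lambda(x+y)\|\le(1+\eta)(1-\alpha\delta/3).
\]
This is false if $\eta$ is small enough in terms of $\alpha\delta$.
\end{proof}

\section{Regular points of maps preserving distance one}

Our goal here is to produce an open set on which $T$ is a homeomorphism. In this section and the next, $E$ is a Banach space with $\dim E\ge3$, $F$ is a uniformly convex Banach space, and $T:E\to F$ preserves distance one. Since $T$ carries an equilateral triangle of side one to another such triangle, $\dim F\ge2$.

\begin{definition}
A point of $E$ is \emph{regular} if it has an open neighborhood which $T$ maps homeomorphically onto an open subset of $F$. The set of regular points is open, and we denote it by $\Omega$.
\end{definition}

For the rest of the section, $U$ is an open ball in $E$ of radius at most $1/100$, and $V$ is a nonempty open subset of $F$ such that
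\begin{equation}\label{eq:dense}
V\subset\overline{T(U)}.
\end{equation}
Let $U'$ be the concentric open ball with $3/2$ times the radius of $U$. Its diameter is at most $r=3/100$.

\begin{lemma}\label{step}
Let $0<\delta\le1$ and $B(p,\delta)\subset V$. Suppose that $a,b,c\in U'$ satisfy
\[
T(a),T(b)\in B(p,\eta(\delta)),\qquad 0<\|c-a\|\le\tfrac14\|b-a\|,
\]
and that some point of $C(0,c-a)$ is within $4r$ of $\nu(b-a)$. Then $T(c)\in B(p,\delta)$.
\end{lemma}

\begin{proof}
Suppose that $q=T(c)$ satisfies $\|q-p\|\ge\delta$. The point $m$ of Lemma \ref{thin} lies in $V$, so by \eqref{eq:dense} there is $c'\in U$ with $T(c')\in B(m,\eta(\delta))$. Each of the triples $a,c',c$ and $b,c',c$ consists of distinct points, because their images are distinct. By Lemma \ref{thin}, neither triple has a common neighbor.

Take $z\in C(c,a)$ with $\|z-a-\nu(b-a)\|\le4r$. By Lemma \ref{close}, $z$ is within $4r$ of a point of $C(c,c')$, and that point is within $4r$ of a point $z'\in C(c,b)$. Using \eqref{eq:nu}, we obtain
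\begin{align*}
\|z'-c-\nu(b-c)\|&\le\|z'-z\|+\|z-a-\nu(b-a)\|\\
&\qquad+\|a-c\|+\|\nu(b-a)-\nu(b-c)\|\\
&\le8r+4r+r+\tfrac12<1 .
\end{align*}
This contradicts Lemma \ref{cap}.
\end{proof}

Two applications of the lemma remove the restriction on the direction of $c-a$. The resulting proposition is the key to the paper. It is essential that $\eta$ does not depend on $\|b-a\|$.

\begin{proposition}\label{growth}
For every $p\in V$ and $\delta>0$ there is $\eta>0$ such that, if $a,b\in U$ and $T(a),T(b)\in B(p,\eta)$, then
\[
T(c)\in B(p,\delta)\quad\text{for all }c\in E\text{ with }\|c-a\|\le\tfrac1{20}\|b-a\|.
\]
\end{proposition}

\begin{proof}
We may assume that $\delta\le1$ and $B(p,\delta)\subset V$. Put $\delta_1=\eta(\delta)$ and $\eta=\eta(\delta_1)$. The case $c=a$ is trivial, so let
\[
h=c-a\ne0,\qquad \ell=\|b-a\|\ge20\|h\|,\qquad v=\nu(b-a).
\]
The set $D=C(-h/2,h/2)$ is nonempty, connected and symmetric about $0$. Its relatively open subsets
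\[
A=\{w\in D:\|v+\ell w/4\|<1\}\quad\text{and}\quad -A
\]
are disjoint, and they are either both empty or both nonempty. Hence they do not cover $D$. Choose $w\in D$ outside both, and put $k=\ell w/4$. Since $1-\|h\|/2\le\|w\|\le1$, we have
\[
\ell/5\le\|k\|\le\ell/4 .
\]
In particular, $a+k$ and $c$ belong to $U'$.

As $\|v\pm k\|\ge1$, Lemma \ref{band} gives a point of $C(0,k)$ within $4r$ of $v$. Lemma \ref{step}, applied to $a,b,a+k$ with $\delta_1$ in place of $\delta$, yields $T(a+k)\in B(p,\delta_1)$.

Next, $\|h\|\le\|k\|/4$, and the point $w+h/2$ of $C(0,h)$ is within $\|h\|$ of $\nu(w)=\nu(k)$. Lemma \ref{step}, applied to $a,a+k,c$, yields $T(c)\in B(p,\delta)$.
\end{proof}

\begin{theorem}\label{regular}
The nonempty set $W=U\cap T^{-1}(V)$ is open, and $T$ maps it homeomorphically onto an open subset of $F$. In particular, $U$ contains regular points.
\end{theorem}

\begin{proof}
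Fix $p\in V$. We first claim that
\begin{equation}\label{eq:diam}
\operatorname{diam}\big(U\cap T^{-1}(B(p,\eta))\big)\to0\quad\text{as }\eta\to0 .
\end{equation}
If not, there are $\ell>0$ and $a_n,b_n\in U$ with $\|a_n-b_n\|\ge\ell$, $T(a_n)\to p$ and $T(b_n)\to p$. Every point is at distance at least $\ell/2$ from $a_n$ or from $b_n$. So Proposition \ref{growth} shows that, for sequences $(x_n)$ and $(x_n')$ in $U$,
\[
T(x_n)\to p\ \text{ and }\ \|x_n'-x_n\|\le\ell/40\quad\Longrightarrow\quad T(x_n')\to p.
\]
Given $x\in U$, divide each segment $[a_n,x]$ into $N$ equal parts of length at most $\ell/40$, with $N$ independent of $n$. After $N$ applications of the implication we find that $T(x)=p$. Thus $T$ is constant on $U$, contrary to \eqref{eq:dense}. This proves \eqref{eq:diam}.

By \eqref{eq:dense} there are sequences $(x_n)$ in $U$ with $T(x_n)\to p$. By \eqref{eq:diam} and completeness, they all converge to the same point $G(p)\in E$. The map $G:V\to E$ is continuous, again by \eqref{eq:diam}, and $G(T(x))=x$ for $x\in W$.

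Now let $a\in W$, $p=T(a)$ and $\delta>0$, and take $\eta$ from Proposition \ref{growth}. By \eqref{eq:dense} there is $b\in U$ with $0<\|T(b)-p\|<\eta$. Then $b\ne a$, so the proposition gives a neighborhood of $a$ which is mapped into $B(p,\delta)$. Hence $T$ is continuous at every point of $W$, and $W$ is open.

If $p\in V$ and $G(p)\in W$, then $T(G(p))=p$ by the continuity of $T$ at $G(p)$. Therefore $T(W)=G^{-1}(W)$. This set is open, and on it $G$ is a continuous inverse of $T|_W$.
\end{proof}

\section{The Aleksandrov problem for uniformly convex spaces}

In this section we prove that a single regular point forces $T$ to be an affine isometry. We first recover, near a regular point, the preservation of distance one in the reverse direction.

\begin{lemma}\label{sides}
Suppose that $T$ maps an open set homeomorphically onto an open set $V$, with inverse $G$. Let $0<\rho<1$ and $B(y,3\rho)\subset V$. If $z\in S(G(y))$, then there is $\epsilon\in\{-1,1\}$ such that
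\[
\sign\big(\|G(y')-z\|-1\big)=\epsilon\,\sign\big(\|y'-T(z)\|-1\big)\quad\text{for all }y'\in B(y,\rho),
\]
where $\sign0=0$.
\end{lemma}

\begin{proof}
Put $q=T(z)$, so that $\|y-q\|=1$, and let
\[
N=\{q+t\,\nu(y'-q):y'\in B(y,\rho),\ |t-1|<\rho\}.
\]
Then $B(y,\rho)\subset N\subset B(y,3\rho)$ by \eqref{eq:nu}. The parts $N_+$ and $N_-$ of $N$ where $t>1$ and $t<1$ are connected, and every point of $N\cap S(q)$ lies in the closure of both.

The continuous function $\psi(y')=\|G(y')-z\|-1$ can vanish only on $S(q)$, because $T$ preserves distance one. Hence it has a constant sign on each of $N_+$ and $N_-$. It takes both signs on $N$, since $G(N)$ is a neighborhood of a point of $S(z)$. So the two constant signs are opposite, and $\psi$ vanishes on $N\cap S(q)$.
\end{proof}

\begin{proposition}\label{antipode}
If $x\in\Omega$ and $u\in S_E$, then
\[
T(x+u)+T(x-u)=2T(x).
\]
\end{proposition}

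\begin{proof}
Put $y=T(x)$, $q=T(x+u)$ and $q'=T(x-u)$. Then $y\in C(q,q')$. By Lemma \ref{strict}(2), it is enough to prove that $\|q-q'\|=2$.

Case 1: $0<\|q-q'\|<2$. By Lemmas \ref{strict}(2) and \ref{sides}, all four combinations of being inside or outside $S(x+u)$ and $S(x-u)$ occur. But no point is inside both spheres, so this case is impossible.

Case 2: $q=q'$. Choose $\varphi\in S_{E^*}$ with $\varphi(u)=1$, and put
\[
\Phi=\{w\in B_E:\varphi(w)=1\},\qquad H=x+\ker\varphi .
\]
We claim that every $w\in\Phi$ with $T(x+w)=T(x-w)$ is an interior point of $\Phi$ relative to the hyperplane $\{\varphi=1\}$, and that $S(x+w)$ coincides with $H$ near $x$.

Indeed, by Lemma \ref{sides} the spheres $S(x+w)$ and $S(x-w)$ coincide near $x$. They lie in opposite closed half-spaces bounded by $H$, so near $x$ they lie in $H$. This means that $\varphi=1$ on a neighborhood of $w$ in $S_E$. If $w'$ is close to $w$ and $\varphi(w')=1$, then $\varphi(\nu(w'))=1$, whence $w'\in\Phi$. The claim follows.

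The claim applies to $u$. By Lemma \ref{sides}, $T$ therefore maps relatively open subsets of $H$ close to $x$ onto relatively open subsets of $S(q)$. Now choose a point $w$ on the relative boundary of the bounded closed convex set $\Phi$. Since $\Phi$ has nonempty relative interior, each of the sets
\[
x+w-\Phi\subset S(x+w),\qquad x-w+\Phi\subset S(x-w)
\]
contains nonempty relatively open subsets of $H$ arbitrarily close to $x$. Thus each of the spheres $S(T(x\pm w))$ contains a nonempty relatively open subset of $S(q)$. Lemma \ref{strict}(3) gives $T(x+w)=q=T(x-w)$. By the claim, $w$ is a relative interior point of $\Phi$, a contradiction.
\end{proof}

\begin{proposition}\label{spread}
If $\Omega$ is nonempty, then it is dense in $E$.
\end{proposition}

\begin{proof}
Let $x\in\Omega$, $z\in S(x)$ and $0<\varepsilon\le1/100$. We shall show that $T(B(z,\varepsilon))$ has interior points. Theorem \ref{regular} then gives $z\in\overline\Omega$. It follows that $\overline\Omega+S_E\subset\overline\Omega$, and so $\overline\Omega=E$.

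Put $y=T(x)$ and $q=T(z)$, and let $G$ be a local inverse of $T$ with $G(y)=x$. All values of $G$ are regular points. Choose $0<\rho<1$ such that $G$ is defined on $B(y,4\rho)$ and
\[
G(B(y,\rho))\subset B(x,\varepsilon/4).
\]
Take a path $y_t$, $0\le t\le1$, in $S(q)\cap B(y,\rho/2)$ with $y_0\ne y_1$. By Lemma \ref{sides}, $x_t=G(y_t)$ lies on $S(z)$. Put $z_t=2x_t-z$. Proposition \ref{antipode} gives
\[
q_t:=T(z_t)=2y_t-q .
\]
So $q_t$ is a continuous path, $q_0\ne q_1$, and $\|q-q_t\|=2$ for all $t$. By Lemma \ref{strict}(1), scaled by a factor of two, the open set
\[
O=\{w\in B(q,\rho):\|w-q_0\|<2<\|w-q_1\|\}
\]
is nonempty.

Given $w\in O$, choose $t$ with $\|w-q_t\|=2$. The point
\[
m=\frac{w+q_t}{2}=y_t+\frac{w-q}{2}
\]
belongs to $S(q_t)\cap B(y_t,\rho/2)$. Lemma \ref{sides}, applied to $y_t$ and $z_t$, shows that $G(m)\in S(z_t)$. By Proposition \ref{antipode} again,
\[
T(2G(m)-z_t)=2m-q_t=w .
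\]
Finally, $\|2G(m)-z_t-z\|=2\|G(m)-G(y_t)\|<\varepsilon$. Hence $O\subset T(B(z,\varepsilon))$.
\end{proof}

\begin{theorem}\label{local}
Let $E$ be a Banach space with $\dim E\ge3$, let $F$ be a uniformly convex Banach space, and let $T:E\to F$ preserve distance one. If the image of some open ball of radius $1/100$ is somewhere dense, then $T$ is an affine isometry of $E$ onto $F$.
\end{theorem}

\begin{proof}
By Theorem \ref{regular} and Proposition \ref{spread}, $\Omega$ is a dense open set. So is every intersection of finitely many translates of $\Omega$.

Let $a,b\in\Omega$ with $\|a-b\|\le2$. Write $a=z+u$ and $b=z+v$ with $u,v\in S_E$, and fix $n\ge2$. For a dense set of $s\in E$, all the points $z+s+ju$ and $z+s+jv$, $1\le j\le n$, are regular. For such $s$, Proposition \ref{antipode} gives
\[
T(z+s+nu)-T(z+s)=n\big(T(a+s)-T(z+s)\big),
\]
and likewise for $v$ and $b$. Subtracting and using \eqref{eq:coarse}, we get
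\[
n\|T(a+s)-T(b+s)\|\le n\|a-b\|+2 .
\]
Letting $s\to0$ and then $n\to\infty$ yields $\|T(a)-T(b)\|\le\|a-b\|$.

Thus $T|_\Omega$ extends to a map $\widetilde T:E\to F$ which is locally, and hence globally, $1$-Lipschitz. By density, $\widetilde T$ preserves distance one and satisfies the identity of Proposition \ref{antipode} at every point. So $\|\widetilde T(x+nu)-\widetilde T(x)\|=n$ for all $x\in E$, $u\in S_E$ and $n\ge1$. For $0\le t\le n$ it follows that
\[
t\ge\|\widetilde T(x+tu)-\widetilde T(x)\|\ge n-(n-t)=t .
\]
Hence $\widetilde T$ is an isometry. It is affine, because metric midpoints in $F$ are unique, and it is onto, because its range contains an open set.

It remains to show that $T=\widetilde T$. Let $A$ be the interior of the set where the two maps agree, so that $\Omega\subset A$. If $z\in A+S_E$, then $\widetilde T(S(z)\cap A)$ is a nonempty relatively open subset of $S(\widetilde T(z))$, and it is contained in $S(T(z))$. By Lemma \ref{strict}(3), $T(z)=\widetilde T(z)$. Since $A+S_E$ is open, we conclude that $A+S_E\subset A$. Therefore $A=E$.
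\end{proof}

Our main result now follows.

\begin{theorem}\label{main}
Let $E$ be a separable Banach space with $\dim E\ge3$, let $F$ be a uniformly convex Banach space, and let $T:E\to F$ preserve distance one. Then either $T(E)$ is meager in $F$, or $T$ is an affine isometry of $E$ onto $F$. In particular, if $T$ is surjective, then it is an affine isometry.
\end{theorem}

\begin{proof}
Cover $E$ by countably many open balls of radius $1/100$. If $T(E)$ is not meager, then one of them has a somewhere dense image, and Theorem \ref{local} applies. The last assertion follows from the Baire theorem.
\end{proof}

Two consequences deserve separate mention.

\begin{corollary}
Let $X$ be a separable uniformly convex Banach space with $\dim X\ge2$. For instance, $X$ may be a finite-dimensional strictly convex space or a separable $L_p(\mu)$ with $1<p<\infty$. Then every map of $X$ onto itself which preserves distance one is an affine isometry.
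\end{corollary}

\begin{proof}
For $\dim X\ge3$ this is Theorem \ref{main}. By \cite{Ge}, every self-map of a strictly convex plane which preserves distance one is an affine isometry.
\end{proof}

The second consequence is immediate from Theorem \ref{local}. It extends the theorem of \cite{MR} on homeomorphisms of Hilbert space and needs no separability.

\begin{corollary}
An open map from a Banach space of dimension at least three into a uniformly convex Banach space is a surjective affine isometry if it preserves distance one.
\end{corollary}

\section{Counterexamples}

We now show that neither convexity nor separability can simply be omitted from Theorem \ref{main}. The first example is of a well-known type; see \cite{BBGLW} for its finite-dimensional form.

\begin{example}\label{ex:CK}
For every nonempty compact Hausdorff space $K$, there is a non-affine homeomorphism of $C(K)$ which preserves distance one.
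\end{example}

\begin{proof}
The function $g(t)=t+\frac1{10}\sin2\pi t$ is increasing and bi-Lipschitz, and $g(t+1)=g(t)+1$. Since the supremum norm is attained, $T(x)=g\circ x$ has the required properties.
\end{proof}

Beckman and Quarles \cite{BQ} obtained their example on $\ell_2$ by mapping the space into an infinite equilateral set. We use chains of equilateral sets whose centers move, so that every point of the space can be reached.

\begin{theorem}\label{counter}
Let $\Gamma$ have the cardinality $\mathfrak c$ of the continuum, and let
\[
E=\ell_2(\Gamma)\oplus_4\ell_2(\Gamma).
\]
There is a nowhere continuous bijection $T:E\to E$ which preserves distance one.
\end{theorem}

The space $E$ is uniformly convex and uniformly smooth, since it is isometric to a subspace of an $L_4$-space.

\begin{proof}
Let $|\cdot|$ be the norm and $(e_\gamma)$ the unit vector basis of $\ell_2(\Gamma)$. Put
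\[
f^j_\gamma=\begin{cases}(e_\gamma,0)/\sqrt2,& j\text{ even},\\ (0,e_\gamma)/\sqrt2,& j\text{ odd}.\end{cases}
\]
For $h=(h_0,h_1)\in E$, let $\supp h\subset\Gamma$ be the union of the supports of $h_0$ and $h_1$. This set is countable. Note also that $E$ has cardinality $\mathfrak c$. Define
\[
\Theta=\big\{h\in E:(|h_0|^2+\tfrac12)^2+(|h_1|^2+\tfrac12)^2=1\big\}.
\]
Then
\begin{align}
\|f^j_\gamma-f^j_\beta\|&=1&&\text{if }\gamma\ne\beta,\label{eq:same}\\
\|h+f^j_\gamma-f^{j+1}_\beta\|&=1&&\text{if }h\in\Theta\text{ and }\gamma,\beta\notin\supp h.\label{eq:next}
\end{align}
The function defining $\Theta$ is even, convex and continuous, has bounded sublevel sets, and equals $1/2$ at the origin. So $\Theta$ is the unit sphere of an equivalent norm. In particular, every vector is a sum of $n$ elements of $\Theta$ for all sufficiently large $n$.

Fix $\theta\in\Theta$ and $\gamma_0\in\Gamma$. For each $y\in E$ choose an odd integer $n(y)\ge3$ and points $c_1(y),\dots,c_{n(y)}(y)$ such that
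\[
c_1(y)=y-f^1_{\gamma_0},\qquad c_{n(y)}(y)=\theta,\qquad c_j(y)-c_{j+1}(y)\in\Theta\quad(j<n(y)).
\]
Take an injection $\beta:E\to\Gamma$ and put $x_y=(4n(y)e_{\beta(y)},0)$. The closed balls of radius $n(y)$ about the points $x_y$ are at mutual distances greater than one. Divide each of them into the layers
\begin{align*}
L_1(y)&=\{x:\|x-x_y\|\le1\},\\
L_j(y)&=\{x:j-1<\|x-x_y\|\le j\}\qquad(2\le j\le n(y)).
\end{align*}
Let $L_\infty$ be the complement of all these balls, and regard it as the layer following each $L_{n(y)}(y)$. Two points at distance one lie in the same layer or in consecutive layers.

We define a preliminary map by
\[
T_0(x)=\begin{cases}c_j(y)+f^j_{\gamma(x)},&x\in L_j(y),\\ f^0_{\gamma(x)},&x\in L_\infty,\end{cases}
\]
where $\gamma:E\to\Gamma\setminus\{\gamma_0\}$ is chosen so that:
\begin{enumerate}
\item both $\gamma$ and $T_0$ are injective;
\item $\gamma(x)\notin\bigcup_i\supp c_i(y)$ for $x\in L_j(y)$, and $\gamma(x)\notin\supp\theta$ for $x\in L_\infty$.
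\end{enumerate}
Such a choice can be made by recursion along a well-ordering of $E$ of type $\mathfrak c$, because fewer than $\mathfrak c$ indices are excluded at each stage. By \eqref{eq:same} and \eqref{eq:next}, $T_0$ preserves distance one.

This remains true if, for any set of points $y$, the value at $x_y$ is changed to $y=c_1(y)+f^1_{\gamma_0}$. Indeed, the points at distance one from $x_y$ lie in $L_1(y)\setminus\{x_y\}$, so \eqref{eq:same} applies.

We use this freedom as in the proof of the Cantor-Bernstein theorem. Put
\[
D=\{x_y:y\in E\},\quad \sigma(y)=T_0(x_y),\quad A_0=T_0(E\setminus D),\quad A=\bigcup_{k\ge0}\sigma^k(A_0).
\]
The map $\sigma$ is injective and its range misses $A_0$, so $\sigma(A)=A\setminus A_0$. Let $T(x_y)=y$ for $y\notin A$, and let $T=T_0$ at all other points. Then $T$ maps the three sets
\[
E\setminus D,\qquad\{x_y:y\in A\},\qquad\{x_y:y\notin A\}
\]
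bijectively onto $A_0$, $A\setminus A_0$ and $E\setminus A$, respectively. Hence $T$ is a bijection preserving distance one.

Every nonempty open set contains two distinct points of $E\setminus D$ from the same layer, and their images are at distance one. So $T$ is nowhere continuous.
\end{proof}

Two cases are not covered by our method. Lemma \ref{conn} fails in the plane, so we have no result for a two-dimensional domain and a different target. Lemma \ref{thin} needs a uniform estimate, and we do not know whether strict convexity is enough in infinite dimensions.

\begin{question}
Let $X$ be an infinite-dimensional separable strictly convex Banach space. Is every map of $X$ onto itself which preserves distance one an affine isometry?
\end{question}

\end{document}
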